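# Strong log-concavity of the first $p$-eigenfunction, and the absence of any modulus for its logarithmic flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be the first Dirichlet eigenfunction of the $p$-Laplacian on a convex domain of diameter $D$ in $\mathbb R^N$, $N\ge2$. R. Chen showed that for $p\ne2$ the flux $|\nabla\log u|^{p-2}\nabla\log u$ need not obey the one-dimensional two-point modulus. We show that it obeys no finite modulus, of either sign, at any separation. We also prove a positive replacement: for $p>2$, $\nabla^2\log u\le-c_pD^{-2}I$, with $c_p>0$ independent of the domain and of the dimension. In particular, for $p>2$ the function $u$ has exactly one critical point.

## 1. Introduction

Let $N\ge2$ and $1<p<\infty$. Let $\Omega\subset\mathbb R^N$ be a bounded convex domain of diameter $D$, and let $u>0$ be its first Dirichlet eigenfunction, $-\Delta_pu=\lambda u^{p-1}$. For distinct $x,y\in\Omega$ write
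$$\theta=\frac{y-x}{|y-x|},\qquad X_\Omega=|\nabla\log u|^{p-2}\nabla\log u .$$

### Known results

For $p=2$, Andrews and Clutterbuck [AC] proved
$$\langle\nabla\log u(y)-\nabla\log u(x),\theta\rangle\le-\frac{2\pi}D\tan\frac{\pi|y-x|}{2D}\le-\frac{\pi^2}{D^2}|y-x|.$$

For $p\ne2$, $\log u$ is concave by Sakaguchi [S]; see Chen and Hauer [CH] for general convex domains. Borrelli, Mosconi and Squassina [BMS] proved uniqueness of the critical point and strict concavity results in the plane. To my knowledge these were open for general convex domains when $N\ge3$ (cf. [GS]). I also know of no earlier positive modulus of concavity depending only on the diameter, for any $p\ne2$ and $N\ge2$.

Chen [C] studied $\langle X_\Omega(y)-X_\Omega(x),\theta\rangle$. The sharp one-dimensional upper bound holds on intervals and balls, but it fails in general:

* For $p<2$, at small separations, this quantity can be arbitrarily close to $0$ [C, Theorem 1.4].
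* For $p>2$, at small separations, it can exceed the one-dimensional bound [C, Theorem 1.6].

These results leave open whether the quantity is always nonpositive, and whether a weaker modulus survives for $p>2$.

### New results

**Theorem 1.** *For every $p>2$ there is $c_p>0$, depending only on $p$, such that for every $N\ge 2$ and every bounded convex domain $\Omega\subset\mathbb R^N$,*
$$\langle\nabla\log u(y)-\nabla\log u(x),\theta\rangle\le-\frac{c_p}{D^2}\,|y-x|\qquad\text{for all distinct }x,y\in\Omega. \tag{1}$$

**Theorem 2.** *Let $N\ge2$, $p\ne2$ and $0<d<D$. Then*
$$\sup\ \langle X_\Omega(y)-X_\Omega(x),\theta\rangle=+\infty,$$
*where the supremum is over smooth uniformly convex $\Omega\subset\mathbb R^N$ of diameter $D$ and points $x,y\in\Omega$ with $|y-x|=d$.*

Theorem 2 strengthens the failure proved in [C] as far as possible: the flux need not be monotone, and no finite bound holds at any separation. Theorem 1 shows that for $p>2$ a dimension-free two-point estimate holds for the logarithmic gradient instead.

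**Corollary 3.** *For $p>2$, $u$ is strictly log-concave and has exactly one critical point. Moreover,*
$$|X_\Omega(y)-X_\Omega(x)|\ge2^{2-p}\big(c_pD^{-2}|y-x|\big)^{p-1}.$$

This follows from (1) and the inequality $\big||a|^{p-2}a-|b|^{p-2}b\big|\ge2^{2-p}|a-b|^{p-1}$.

### Sharpness

*The range of $p$ is optimal.* For $p<2$, (1) fails on every convex domain, for every positive constant. Indeed, suppose $w=-\log u$ satisfies $\nabla^2w\ge cI$. Away from its unique critical point $w$ is smooth, and
$$\lambda+(p-1)|\nabla w|^p=\Delta_pw\ge(p-1)Nc\,|\nabla w|^{p-2}.$$
This is impossible near the critical point.

*The linear order in (1) is optimal as $|y-x|\to0$.* By [C, Theorem 1.5], on boxes collapsing suitably to a unit segment, the normalized eigenfunctions tend to $\cos^{2/p}(\pi t)$ along the axis. So the best constant in (1) is at most $2\pi^2/p$.

I do not determine the best $c_p$, and I obtain no positive modulus for $p<2$.

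### Method

The main new step is a differential inequality for the inverse Hessian of $-\log u$ (Section 3). An explicit corrector and a multiple of the trace remove all the terms that are singular at the critical point. A Bochner identity then bounds the inverse Hessian on half of the ground-state measure, and De Giorgi iteration extends the bound to every point.

The use of the inverse Hessian in convexity problems is classical [KL, ALL]. The corrector is suggested by the planar model problem, where it leads to the degenerate Monge–Ampère equation studied in [DS].

## 2. Regularization

In Sections 2–5, $p>2$, $q=p-2$ and $p'=p/(p-1)$. For matrices, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Hilbert–Schmidt norm. For $\varepsilon>0$ and $\xi\in\mathbb R^N$ put
$$\rho=(\varepsilon^2+|\xi|^2)^{1/2},\qquad\omega=\rho^q,\qquad H=\frac{\rho^p}p,\qquad A=\nabla_\xi^2H=\omega\Big(I+q\frac{\xi\otimes\xi}{\rho^2}\Big).$$
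Thus $\omega I\le A\le(p-1)\omega I$.

Let $\Omega$ be smooth and uniformly convex. Following [S], let $v\ge0$ attain
$$\lambda_\varepsilon=\min\Big\{\int_\Omega(\varepsilon^2v^2+|\nabla v|^2)^{p/2}\,dx:\ v\in W^{1,p}_0(\Omega),\ \|v\|_p=1\Big\}.$$
Set $w=-\log v$. Functions of $\xi$ are regarded as functions on $\Omega$ through $\xi=\nabla w(x)$.

**Lemma 4.** *We have $v\in C^\infty(\Omega)\cap C^2(\overline\Omega)$, $v>0$ in $\Omega$, and*
$$\operatorname{div}(\omega\xi)=\operatorname{tr}(A\nabla^2w)=f(\xi),\qquad f:=\lambda_\varepsilon+p\omega|\xi|^2-\rho^p. \tag{2}$$
*Moreover $\nabla^2w>0$ in $\Omega$. At $\partial\Omega$, $|\nabla w|\to\infty$ and $(\nabla^2w)^{-1}\to0$.*

*Proof.* Constants in this proof may depend on all the data. The Euler–Lagrange equation has standard $p$-growth. So $v$ is continuous on $\overline\Omega$, satisfies Harnack's inequality, and is positive [LU, Tr]. In terms of $w$ the equation is (2). Hence $w\in C^{1,\alpha}_{\rm loc}$ by [To], and $w$ is smooth by Schauder theory.

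Rescaling these interior estimates at a point $x$ at distance $\delta$ from $\partial\Omega$ gives
$$|\nabla v(x)|\le Cv(x)/\delta,\qquad[\nabla v]_{C^\alpha(B(x,\delta/2))}\le Cv(x)/\delta^{1+\alpha}.$$
Equation (2) can also be written as
$$\omega^{-1}\operatorname{tr}(A\nabla^2v)=\big(\varepsilon^2-q\varepsilon^2|\xi|^2/\rho^2-\lambda_\varepsilon/\omega\big)v .$$
This is a uniformly elliptic linear equation with bounded coefficients. Barriers and Hopf's lemma give $v\asymp\delta$. Krylov's boundary estimate [GT, Theorem 9.31] shows that $v/\delta$ is Hölder continuous up to $\partial\Omega$.

Interpolating with the interior estimates gives $v\in C^{1,\alpha'}(\overline\Omega)$ and $\nabla v\neq0$ on $\partial\Omega$. The coefficients are therefore Hölder continuous on $\overline\Omega$, and $v\in C^2(\overline\Omega)$ by Schauder theory.

By uniform convexity, $-\nabla^2v$ is positive definite on the tangent spaces of $\partial\Omega$. So near $\partial\Omega$,
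$$v\,\nabla^2w=v^{-1}\nabla v\otimes\nabla v-\nabla^2v\ge cI .$$
This proves the boundary assertions.

The coefficients and the right side of (2) depend only on $\nabla w$. Korevaar's concavity maximum principle and boundary lemma [K] therefore show that $w$ is convex, as in [S].

Finally $\nabla_\xi f=pA\xi$, so $f\ge f(0)=\lambda_\varepsilon-\varepsilon^p>0$. Convex solutions of smooth elliptic equations $a^{ij}(\nabla w)w_{ij}=f(\nabla w)>0$ have Hessians of constant rank [KL, BG]. Hence $\nabla^2w>0$ throughout $\Omega$. ∎

**Proposition 5.** *If $\lambda_\varepsilon=1$ and $\varepsilon\le1/2$, then $\nabla^2w\ge c_pD^{-2}I$, where $c_p>0$ depends only on $p$.*

*Proof of Theorem 1 from Proposition 5.* Exhaust the given convex domain by smooth uniformly convex domains $\Omega_j$, and let $\varepsilon_j\to0$. The corresponding minima $\lambda_j$ are at least $\lambda$. Testing with compactly supported functions shows that $\lambda_j\to\lambda$. By compactness and the simplicity of $\lambda$, a subsequence of the minimizers $v_j$ converges almost everywhere to the normalized $u$.

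Dilation by $\lambda_j^{1/p}$ replaces $(\lambda_j,\varepsilon_j)$ by $(1,\varepsilon_j\lambda_j^{-1/p})$, and the conclusion of Proposition 5 is scale invariant. Thus $-\log v_j-c_p|x|^2/(2D^2)$ is convex for large $j$. The same then holds for $u\in C^1(\Omega)$, which is (1). ∎

### Conventions for Sections 3–5

Assume $\lambda_\varepsilon=1$ and $\varepsilon\le1/2$. **The constants $c,C$ depend only on $p$.** Put
$$B=\nabla^2w,\qquad M=B^{-1},\qquad m=\sup_\Omega\|M\|<\infty,\qquad d\mu=v^p\,dx .$$
We must prove $m\le CD^2$.

The measure $\mu$ is a log-concave probability measure, and $\int\rho^p\,d\mu=1$. For $x_0\in\Omega$, integration by parts gives
$$2\le N=p\int(x-x_0)\cdot\xi\,d\mu\le pD. \tag{3}$$
We have $f=1+(p-1)\rho^p-p\varepsilon^2\omega\ge3/4$, and $f\ge1+\rho^p/2$ when $\rho\ge1$. Together with (2), this gives
$$c(1+\rho^p)\le f\le C(1+\rho^p),\qquad\frac f{(p-1)\omega}\le\operatorname{tr}B\le\frac f\omega. \tag{4}$$
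In the norm of multilinear forms,
$$\|\nabla_\xi^kH\|+\|\nabla_\xi^kf\|\le C\rho^{p-k}\qquad(1\le k\le4). \tag{5}$$

Define $\operatorname{div}_\mu W=\operatorname{div}W-p\,\xi\cdot W$ and $L\varphi=\operatorname{div}_\mu(A\nabla\varphi)$. Differentiating (2) and using $\nabla_\xi f=pA\xi$ gives $L(\partial_kw)=0$. Consequently, for smooth $\Phi(\xi)$,
$$L\Phi=\operatorname{tr}(BAB\,\nabla_\xi^2\Phi). \tag{6}$$

## 3. A differential inequality for the inverse Hessian

Since $B>0$, we may use $\xi$ as a coordinate. Then $M$ is the Hessian of the Legendre transform of $w$. Put
$$\hat A=A/f,\qquad\Gamma=\hat A^{1/2}B\hat A^{1/2}.$$
By (2), the eigenvalues $\gamma_i>0$ of $\Gamma$ sum to $1$. In particular $\Gamma<I$, so $M>\hat A$ and $B\hat AB\le B$.

All matrix entries below refer to an orthonormal eigenbasis of $\Gamma$ at the point considered. Sums over $i\ne j$ run over ordered pairs. Set
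$$h_{ij}=\frac{\gamma_i\gamma_j}{\gamma_i+\gamma_j},\qquad\sigma=\sum_{i\ne j}\gamma_i\gamma_j=\operatorname{tr}(\Gamma-\Gamma^2).$$
For a symmetric matrix $P$ define
$$\Psi(P)=\sum_{i,j}h_{ij}P_{ij}^2-\tfrac12\big(\operatorname{tr}P\Gamma\big)^2=\sum_{i\ne j}\Big(h_{ij}P_{ij}^2+\tfrac14\gamma_i\gamma_j(P_{ii}-P_{jj})^2\Big).$$
This quadratic form is nonnegative. It is unchanged when a multiple of $I$ is added to $P$.

For a unit vector $e$, let a prime denote the $\xi$-derivative in direction $e$. Define
$$P_e=\hat A^{-1/2}\hat A'\hat A^{-1/2},\qquad Q_e=A^{-1/2}A''A^{-1/2},$$
$$F_e=\langle(M-\hat A)e,e\rangle,\qquad R_e=\operatorname{tr}\big(Q_e(\Gamma-\Gamma^2)\big)-\Psi(P_e).$$

**Lemma 6.** *There is a continuous function $G_e\ge0$ such that*
$$LF_e\ge fR_e+G_e-C\omega,\qquad|\nabla(Me)|^2\le C\Big(\frac{mG_e}\omega+\frac N{\rho^2}\Big).$$

*Proof.* Put $S=BM'B$. Then $B'=-S$ and $B''=-BM''B+2SMS$. Differentiating $\operatorname{tr}(\hat AB)=1$ once and twice gives
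$$\operatorname{tr}(\hat AS)=\operatorname{tr}(\hat A'B),$$
$$\operatorname{tr}(B\hat ABM'')=2\operatorname{tr}(\hat ASMS)-2\operatorname{tr}(\hat A'S)+\operatorname{tr}(\hat A''B).$$

Since $M$ and $A$ are Hessians in $\xi$, we have $\nabla_\xi^2\langle Me,e\rangle=M''$ and $\nabla_\xi^2\langle Ae,e\rangle=A''$. By (4) and (5), both $\hat A''$ and $\nabla_\xi^2\langle\hat Ae,e\rangle$ differ from $A''/f$ by at most $C\omega^2/f^2$ in operator norm.

Let $U=\hat A^{1/2}S\hat A^{1/2}$ and $P=P_e$. Using (6) and $\operatorname{tr}(B\hat AB)\le\operatorname{tr}B\le f/\omega$, we get
$$\frac{LF_e}f\ge2\operatorname{tr}(\Gamma^{-1}U^2)-2\operatorname{tr}(PU)+\operatorname{tr}\big(Q_e(\Gamma-\Gamma^2)\big)-\frac{C\omega}f .$$

The once-differentiated equation says $\operatorname{tr}U=\bar P:=\operatorname{tr}(P\Gamma)$. Write $U=U^*+T$, where
$$U^*_{ij}=h_{ij}P_{ij}+\tfrac12\delta_{ij}\gamma_i\bar P .$$
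Then $\operatorname{tr}T=0$. Completing the square gives
$$2\operatorname{tr}(\Gamma^{-1}U^2)-2\operatorname{tr}(PU)=\sum_{i,j}\frac{(U_{ij}-h_{ij}P_{ij})^2}{h_{ij}}-\sum_{i,j}h_{ij}P_{ij}^2=2\operatorname{tr}(\Gamma^{-1}T^2)-\Psi(P).$$
This proves the first inequality with $G_e=2f\operatorname{tr}(\Gamma^{-1}T^2)$.

The Jacobian of $Me$ with respect to $x$ is
$$\nabla(Me)=M'B=MS=\hat A^{1/2}\Gamma^{-1}U\hat A^{-1/2}. \tag{7}$$
Hence $|\nabla(Me)|^2\le(p-1)|\Gamma^{-1}U|^2$. Since $h_{ij}/\gamma_i\le1$ and $\|P\|\le C/\rho$, we have $|\Gamma^{-1}U^*|^2\le CN/\rho^2$. Since $\|\Gamma^{-1}\|\le mf/\omega$, we have $|\Gamma^{-1}T|^2\le mG_e/(2\omega)$. The second inequality follows. ∎

The term $R_e$ can be of size $\rho^{-2}$, which is not bounded uniformly in $\varepsilon$. The key fact is that its sum over all directions is positive, with a margin.

**Lemma 7.** *For every unit vector $e$ and every orthonormal basis $(e_k)$,*
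$$|R_e|\le\frac{C\sigma}{\rho^2},\qquad\sum_kR_{e_k}\ge\frac{cN\sigma}{\rho^2}.$$

*Proof.* Put
$$a=|\xi|^2/\rho^2,\qquad b=1-a,\qquad\beta=1+qa,\qquad N_0=\min(N,3).$$
Let $\nu=\xi/|\xi|$, or any unit vector if $\xi=0$. Both $\Psi(P_e)$ and $Q_e$ are quadratic in $e$. So we may sum over a basis consisting of $\nu$ and $N-1$ vectors $\tau\perp\nu$.

*Step 1: the negative part.* Modulo multiples of $I$,
$$P_\tau=\frac{q\sqrt a}{\rho\sqrt\beta}(\tau\otimes\nu+\nu\otimes\tau),\qquad P_\nu=\frac{q\sqrt a\,b}{\rho\beta}\,2\nu\otimes\nu .$$
For $i\ne j$, each of the four quantities
$$\sum_\tau(\tau_i\nu_j+\tau_j\nu_i)^2,\qquad\sum_\tau(\tau_i\nu_i-\tau_j\nu_j)^2,\qquad4\nu_i^2\nu_j^2,\qquad(\nu_i^2-\nu_j^2)^2$$
is at most $\nu_i^2+\nu_j^2$. For the first two this is Bessel's inequality. Therefore both $\sum_\tau\Psi(\tau\otimes\nu+\nu\otimes\tau)$ and $\Psi(2\nu\otimes\nu)$ are at most
$$\Theta:=\sum_{i\ne j}(h_{ij}+\gamma_i\gamma_j)(\nu_i^2+\nu_j^2).$$

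For each $i$,
$$\sum_{j\ne i}h_{ij}\le\sum_{j\ne i}\min(\gamma_i,\gamma_j)\le1-\max_j\gamma_j\le\sigma .$$
Thus $\Theta\le3\sigma$. If $N=2$, then $h_{12}=\gamma_1\gamma_2$ and $\Theta=2\sigma$. In all cases $\Theta\le N_0\sigma$, so
$$\sum_k\Psi(P_{e_k})\le\frac{q^2a}{\rho^2\beta}\Big(1+\frac{b^2}\beta\Big)N_0\sigma\le\frac{q\sigma}{\rho^2\beta}\,qa(N_0+3b). \tag{8}$$
Since $\Psi\ge0$, $\Gamma-\Gamma^2\ge0$ and $\|Q_e\|\le C/\rho^2$, this proves the first assertion.

*Step 2: the positive part.* Let $Q=\sum_kQ_{e_k}=A^{-1/2}\nabla_\xi^2(\Delta_\xi H)A^{-1/2}$. The function $\Delta_\xi H=\rho^q(N+qa)$ is radial. Its radial derivative is $q|\xi|\rho^{q-2}n$, where $n:=N+qa+2b$. The eigenvalues of $Q$ on $\nu^\perp$ and on $\nu$ are therefore
$$\alpha_\tau=\frac{qn}{\rho^2},\qquad\alpha_\nu=\frac q{\rho^2\beta}\big[n(\beta-2a)+2(q-2)ab\big].$$
For $i\ne j$, the number $\frac12(Q_{ii}+Q_{jj})$ is at least the smaller of
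$$\alpha_\tau=\frac q{\rho^2\beta}[qan+n]\qquad\text{and}\qquad\frac{\alpha_\tau+\alpha_\nu}2=\frac q{\rho^2\beta}\big[qan+b(n-2a)+qab\big].$$
Hence
$$\operatorname{tr}\big(Q(\Gamma-\Gamma^2)\big)=\sum_{i\ne j}\gamma_i\gamma_j\frac{Q_{ii}+Q_{jj}}2\ge\frac{q\sigma}{\rho^2\beta}\big[qan+b(n-2a)\big].$$

*Step 3: comparison.* Subtract (8) and use $n-2a=N-2+qa+4b$. This gives
$$\sum_kR_{e_k}\ge\frac{q\sigma}{\rho^2\beta}\big[(N-N_0)qa+(N-2)b+q^2a^2+4b^2\big].$$
Let $q_0=\min(q,1)$, so that $qa+b\ge q_0$. The bracket is at least $(N-N_0)q_0+q_0^2/2\ge Nq_0^2/6$. Since $\beta\le p-1$, the second assertion follows. ∎

By Lemmas 6 and 7 there is $K=K(p)>0$ such that, for every unit vector $e$, the function
$$F=F_e+\frac KN\sum_kF_{e_k}$$
satisfies
$$LF\ge G_e-C\omega. \tag{9}$$
Also $0<F\le(1+K)\|M\|$, so $F\to0$ at $\partial\Omega$.

## 4. A weighted inequality for functions with small support

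The next lemma combines Hardy inequalities derived from the equation with an $L^1$ inequality for $\mu$. Chen and Hauer [CH] used this combination to prove a weighted Poincaré inequality. Here we need an additional gain on sets of small measure.

Put $\tilde\omega=(1+\rho^p)^{q/p}$, so that $\tilde\omega\ge\max(1,\omega)$.

**Lemma 8.** *Let $\ell>0$. Let $g\ge0$ be Lipschitz with compact support in $\Omega$, and suppose $\mu(g>0)\le\exp(-\ell D)$. Then*
$$\int g^2\tilde\omega\,d\mu\le C(\ell^{-2}+\ell^{-p'})\int\omega|\nabla g|^2\,d\mu .$$

*Proof.* All integrals are with respect to $\mu$. Write
$$J=\int g^2,\quad Y=\int g^2\tilde\omega,\quad Z=\int g^2\frac{\tilde\omega^2}\omega,\quad E=\int\omega|\nabla g|^2,\quad\Pi=\sqrt{ZE}.$$
Then $J\le Y\le Z$ and $\int g|\nabla g|\tilde\omega\le\Pi$.

*Step 1: large gradients.* By (2), $\operatorname{div}_\mu(\omega\xi)=1-\rho^p$. Testing with $g^2$ and using Young's inequality gives
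$$\int g^2\rho^p\le2J+4E.$$
Both $\tilde\omega$ and $\rho^2\tilde\omega$ are at most $1+\rho^p$. So $Y$ and $\int g^2\rho^2\tilde\omega$ are at most $C(J+E)$. It follows that
$$Y\le C(J+\Pi),\qquad\int g^2\rho\,\tilde\omega\le C\big(\sqrt{JY}+\Pi\big). \tag{10}$$
For the first inequality, note that $\min(Y,E)\le\Pi$. The second is Cauchy–Schwarz.

*Step 2: small gradients.* Let $0<\kappa\le1$ and $\zeta=\xi/(\kappa^2+|\xi|^2)^{1/2}$. Since $B>0$,
$$\operatorname{div}\zeta\ge\frac{\kappa^2\operatorname{tr}B}{(\kappa^2+|\xi|^2)^{3/2}}\ge0 .$$
By (4), $\operatorname{div}\zeta\ge c/(\kappa\omega)$ on $\{\rho\le\kappa\}$. Also $|\zeta|\le1$. For compactly supported Lipschitz $\varphi\ge0$, integration by parts yields
$$\int_{\{\rho\le\kappa\}}\frac\varphi\omega\le C\kappa\int(\rho\varphi+|\nabla\varphi|). \tag{11}$$
On $\{\rho>\kappa\}$ we have $\tilde\omega/\omega\le2\kappa^{-q}$, and on $\{\rho\le\kappa\}$ we have $\tilde\omega\le2$. Taking $\varphi=g^2$ in (11) and using (10) gives $Z\le2\kappa^{-q}Y+C\kappa(Y+\Pi)$. By Young's inequality,
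$$Z\le C(\kappa^{-q}Y+\kappa^2E). \tag{12}$$

*Step 3: isoperimetry.* We use Bobkov's argument [Bo]. For open $O\subset\Omega$ and $0<t<1$, the set $(1-t)O+t\Omega$ lies in the $tD$-neighbourhood of $O$. By log-concavity its measure is at least $\mu(O)^{1-t}$. Letting $t\to0$, the outer Minkowski content satisfies
$$D\,\mu^+(O)\ge\mu(O)\log\frac1{\mu(O)}.$$
By the coarea inequality, $\ell\int\varphi\le\int|\nabla\varphi|$ for $\varphi=g^2$ and for $\varphi=g^2\tilde\omega$.

By (4), $|\nabla\rho|\le\|B\|\le f/\omega$, and hence $|\nabla\tilde\omega|\le C\rho\tilde\omega$. With (10) we obtain
$$\ell J\le2\Pi,\qquad\ell Y\le C\big(\Pi+\sqrt{JY}\big).$$
These imply $\ell Y\le C\Pi$. For $\ell\le1$, use $Y\le C(J+\Pi)$. For $\ell\ge1$, use $C\sqrt{JY}\le\frac12\ell Y+C'\ell J$.

*Step 4: conclusion.* By (12), $\ell^2Y^2\le C(\kappa^{-q}YE+\kappa^2E^2)$. Therefore
$$Y\le C(\kappa^{-q}\ell^{-2}+\kappa\ell^{-1})E .$$
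Choose $\kappa=\min(1,\ell^{-1/(p-1)})$. ∎

## 5. Proof of Proposition 5

Fix a unit vector $e$, and let $F$ be as in (9).

*Step 1: an integral bound.* Test (9) with $\phi(F)$, where $\phi$ is smooth, nondecreasing, $[0,1]$-valued and zero near $0$. This test function has compact support, and $\int\phi(F)LF\,d\mu\le0$. Letting $\phi\uparrow1$ on $(0,\infty)$ gives
$$\int G_e\,d\mu\le C\int\omega\,d\mu\le C. \tag{13}$$

*Step 2: a bound on half of the measure.* Apply (11) to $\varphi=\min(1,(t-w)_+)$ and let $t\to\infty$. This gives $\mu(\rho\le\kappa)\le C\kappa$. Also $\mu(\rho\ge1/\kappa)\le\kappa^p$. So we can fix $\kappa=\kappa(p)$ with
$$\mu(\kappa\le\rho\le1/\kappa)\ge3/4.$$

Choose a smooth function $\chi(\xi)\in[0,1]$ that equals $1$ when $\kappa\le\rho\le1/\kappa$, vanishes unless $\kappa/2\le\rho\le2/\kappa$, and satisfies $|\nabla_\xi\chi|\le C$. Put $V=Me$ and $W=\chi V$. By Lemma 4, $W$ has compact support in $\Omega$. Two integrations by parts give the Bochner identity
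$$\int(\operatorname{div}_\mu W)^2\,d\mu=\int\Big[\operatorname{tr}\big((\nabla W)^2\big)+p\langle BW,W\rangle\Big]d\mu .$$

Here $\langle BW,W\rangle\le m$ and $\nabla W=\chi\nabla V+V\otimes B\nabla_\xi\chi$. We have $BV=e$. By (7), $B(\nabla V)V=SMe=(\nabla V)^Te$. Hence
$$\operatorname{tr}\big((\nabla W)^2\big)=\chi^2\operatorname{tr}\big((\nabla V)^2\big)+2\chi\langle\nabla_\xi\chi,(\nabla V)^Te\rangle+\langle\nabla_\xi\chi,e\rangle^2 .$$
On the support of $\chi$, Lemma 6 gives $|\nabla V|^2\le C(mG_e+N)$. With (13), we conclude that
$$\int(\operatorname{div}_\mu W)^2\,d\mu\le C(m+N).$$
Therefore, for $x_0\in\Omega$,
$$\int\chi\langle Me,e\rangle\,d\mu=-\int\langle x-x_0,e\rangle\operatorname{div}_\mu W\,d\mu\le CD\sqrt{m+N}.$$

This holds for every unit vector, so $\int\chi F\,d\mu\le CD\sqrt{m+N}$. By Markov's inequality there is a level $t_0=CD\sqrt{m+N}$ with $\mu(F>t_0)\le1/2$.

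*Step 3: De Giorgi iteration.* Let $d\tilde\mu=\tilde\omega\,d\mu$. Then $\mu\le\tilde\mu$ and $\tilde\mu(\Omega)\le2$. We construct levels $t_0<t_1<\cdots$ with $\tilde\mu(F>t_j)\le2^{1-j}$.

Given $t_j$, the function $g=(F-t_j)_+$ has compact support, and
$$\mu(g>0)\le\min(2^{-1},2^{1-j})\le2^{-(j+1)/3}.$$
Apply Lemma 8 with $\ell=(j+1)\log2/(3D)$. Since $p'<2$ and $D\ge2/p$,
$$\int g^2\,d\tilde\mu\le\Lambda_j\int\omega|\nabla g|^2\,d\mu,\qquad\Lambda_j:=CD^2(j+1)^{-p'}.$$
Testing (9) with $g$ gives
$$\int\omega|\nabla g|^2\,d\mu\le C\int g\,d\tilde\mu\le C\,\tilde\mu(F>t_j)^{1/2}\Big(\int g^2\,d\tilde\mu\Big)^{1/2}.$$
Thus $\int g^2\,d\tilde\mu\le C\Lambda_j^2\,\tilde\mu(F>t_j)$. By Chebyshev's inequality, the choice $t_{j+1}=t_j+C'\Lambda_j$ gives $\tilde\mu(F>t_{j+1})\le\frac12\tilde\mu(F>t_j)$.

Since $p'>1$, we have $\sum_j\Lambda_j\le CD^2$. Hence $F\le t_0+CD^2$ everywhere.

*Step 4: conclusion.* By (4), $\|\hat A\|\le C$, so $\langle Me,e\rangle\le F+C$. Taking the supremum over $e$ and over $\Omega$ gives
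$$m\le CD\sqrt{m+N}+CD^2+C .$$
By (3), $1\le N\le CD^2$. Therefore $m\le CD^2$. This proves Proposition 5, and with it Theorem 1. ∎

## 6. Proof of Theorem 2

Now let $p\in(1,\infty)$ with $p\ne2$. Put $\gamma=d/D$, and fix $s>0$ with $1-2s>\gamma$. Consider the thin cone
$$K_\varepsilon=\{(t,z)\in\mathbb R\times\mathbb R^{N-1}:\ 0<t<1,\ |z|<\varepsilon(1-t)\}.$$
Let $(\lambda,u)$ be its first eigenpair, with $\|u\|_p=1$. The function $w=-\log u$ is convex [S, CH].

We show that the axial derivative of $w$ is of order $1/\varepsilon$, while $|\nabla w|$ is much larger near the lateral boundary than on the axis. The factor $|\nabla w|^{p-2}$ then reverses the monotonicity.

We use a parameter $\delta\in(0,s)$. Constants $c,C,c_0,C_0$ depend on $p,N,s$, but not on $\delta$ or $\varepsilon$. All statements hold for $\varepsilon$ sufficiently small, depending on $\delta$.

*Step 1: concentration near the base.* Let $\Lambda$ be the first $p$-eigenvalue of the unit ball in $\mathbb R^{N-1}$. Product test functions on the cylinders $(0,\eta)\times B_{\varepsilon(1-\eta)}$, with $\eta$ arbitrarily small, give $\limsup_{\varepsilon\to0}\varepsilon^p\lambda\le\Lambda$. Put
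$$\mathcal E(t)=\int_{\{x_1>t\}}|\nabla u|^p,\qquad\mathcal M(t)=\int_{\{x_1>t\}}u^p .$$
The Poincaré inequality on cross-sections gives $\mathcal E(t)\ge\Lambda\varepsilon^{-p}(1-t)^{-p}\mathcal M(t)$. So $\lambda\mathcal M(t)\le(1-c)\mathcal E(t)$ for $t\ge s/4$.

Test the equation with $u$ times a cutoff in $x_1$. Then apply the Hölder and Poincaré inequalities on the cross-section. For almost every $t\ge s/4$,
$$c\,\mathcal E(t)\le\mathcal E(t)-\lambda\mathcal M(t)\le\int_{\{x_1=t\}}u|\nabla u|^{p-1}\le-C\varepsilon\,\mathcal E'(t).$$
Since $\mathcal E\le\lambda$, integration from $s/4$ to $s/2$ yields
$$\mathcal M(s/2)\le\exp(-c/\varepsilon). \tag{14}$$
Because $|K_\varepsilon|\to0$, there is therefore a point $x^*$ with $x_1^*<s/2$ and $w(x^*)\le0$.

*Step 2: the axial derivative.* Fix a unit vector $z_0\in\mathbb R^{N-1}$. For $t\in[s,1-s]$ let
$$O_t=(t,0),\qquad P_t=\big(t,\varepsilon(1-t-\delta)z_0\big).$$
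Their distances to the boundary are at least $c\varepsilon$ and $c\delta\varepsilon$, respectively.

Since $\varepsilon^p\lambda\le C$, Harnack's inequality [Tr] bounds the oscillation of $w$ by $C$ on each ball $B\big(x,\frac12\operatorname{dist}(x,\partial K_\varepsilon)\big)$. By convexity,
$$\varepsilon|\nabla w(O_t)|\le C,\qquad\varepsilon|\nabla w(P_t)|\le C/\delta. \tag{15}$$
We claim that
$$c_0\le\varepsilon\,\partial_1w(x)\le C_0\qquad\text{for }x\in\{O_t,P_t\}. \tag{16}$$

For the lower bound, Harnack's inequality and (14) give $(\delta\varepsilon)^Nu(x)^p\le C\exp(-c/\varepsilon)$. So $w(x)\ge c/\varepsilon$. By convexity,
$$\nabla w(x)\cdot(x-x^*)\ge w(x)-w(x^*)\ge c/\varepsilon .$$
By (15), the transverse components contribute at most $C/\delta$ to the left side. Since $0<t-x_1^*<1$, the lower bound follows.

For the upper bound, let $\bar x=(1-s/2,0)$. As in (15), $|\nabla w(\bar x)|\le C/\varepsilon$. Monotonicity of $\nabla w$ gives
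$$\nabla w(x)\cdot(\bar x-x)\le\nabla w(\bar x)\cdot(\bar x-x)\le C/\varepsilon .$$
The transverse contribution is again at most $C/\delta$ in absolute value, and $\bar x_1-t\ge s/2$. This proves (16).

*Step 3: the gradient near the lateral boundary.* By convexity and (15), $u\le Cu(O_t)$ on $K_\varepsilon\cap B(O_t,4\varepsilon)$. Rescale by $\varepsilon$ and apply the boundary Hölder estimate [LU, Tr]. Its constants are uniform, because every boundary point has an exterior half-space. We get $u(P_t)\le C\delta^\alpha u(O_t)$, with $\alpha>0$ independent of $\delta$ and $\varepsilon$. Hence
$$\varepsilon|\nabla w(P_t)|\ge\nabla w(P_t)\cdot(P_t-O_t)\ge w(P_t)-w(O_t)\ge\alpha\log\frac1\delta-C=:T_\delta .$$
Note that $T_\delta\to\infty$ as $\delta\to0$.

*Step 4: the two points.* Take
$$(x,y)=(P_s,O_t)\ \text{ if }p>2,\qquad(x,y)=(O_s,P_t)\ \text{ if }p<2 .$$
Choose $t\in(s,1-s)$ so that $|y-x|=\gamma\operatorname{diam}K_\varepsilon$. This is possible because $1-2s>\gamma$. Then $\theta=(1,0,\dots,0)+O(\varepsilon)$.

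By (15) and (16), $\varepsilon\nabla w\cdot\theta\in[c_0/2,2C_0]$ at both points. At the point on the axis, $c_0\le\varepsilon|\nabla w|\le C$. Now
$$\varepsilon^{p-1}\langle X_{K_\varepsilon}(y)-X_{K_\varepsilon}(x),\theta\rangle=|\varepsilon\nabla w(x)|^{p-2}\,\varepsilon\nabla w(x)\cdot\theta-|\varepsilon\nabla w(y)|^{p-2}\,\varepsilon\nabla w(y)\cdot\theta .$$
For small $\delta$, the right side is at least $cT_\delta^{p-2}-C$ if $p>2$, and at least $c-CT_\delta^{p-2}$ if $p<2$. Fix $\delta$ small enough. In both cases,
$$\langle X_{K_\varepsilon}(y)-X_{K_\varepsilon}(x),\theta\rangle\ge c\,\varepsilon^{1-p}. \tag{17}$$

*Step 5: smoothing.* Fix $\varepsilon$ and exhaust $K_\varepsilon$ by smooth uniformly convex domains $\Omega_j$. As in [C, proof of Theorem 1.4], their normalized eigenfunctions converge to $u$ in $L^p$, and hence in $C^1_{\rm loc}$ by [To]. So $X_{\Omega_j}\to X_{K_\varepsilon}$ locally uniformly.

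Let $y_j=x+\gamma\operatorname{diam}(\Omega_j)\,\theta$, so that $y_j\to y$. For large $j$, (17) holds for $(\Omega_j,x,y_j)$ with $c/2$ in place of $c$.

Dilate $\Omega_j$ to diameter $D$. The separation becomes exactly $d$, and the flux is multiplied by $(\operatorname{diam}\Omega_j/D)^{p-1}\ge(2D)^{1-p}$. Letting $\varepsilon\to0$ proves the theorem. ∎

## References

[AC] B. Andrews, J. Clutterbuck, Proof of the fundamental gap conjecture, *J. Amer. Math. Soc.* 24 (2011), 899–916.

[ALL] O. Alvarez, J.-M. Lasry, P.-L. Lions, Convex viscosity solutions and state constraints, *J. Math. Pures Appl.* 76 (1997), 265–288.

[BG] B. Bian, P. Guan, A microscopic convexity principle for nonlinear partial differential equations, *Invent. Math.* 177 (2009), 307–335.

[BMS] W. Borrelli, S. Mosconi, M. Squassina, Uniqueness of the critical point for solutions of some $p$-Laplace equations in the plane, arXiv:2201.12788.

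[Bo] S. G. Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures, *Ann. Probab.* 27 (1999), 1903–1921.

[C] R. Chen, Two-point estimates for the logarithmic $p$-flux of the first Dirichlet $p$-eigenfunction, arXiv:2608.29195.

[CH] R. Chen, D. Hauer, Fundamental gaps for the Dirichlet $p$-Laplacian on convex domains, arXiv:2608.13443.

[DS] P. Daskalopoulos, O. Savin, On Monge–Ampère equations with homogeneous right-hand sides, *Comm. Pure Appl. Math.* 62 (2009), 639–676.

[GS] M. Gallo, M. Squassina, Concavity and perturbed concavity for $p$-Laplace equations, arXiv:2405.05404.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[K] N. J. Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, *Indiana Univ. Math. J.* 32 (1983), 603–614.

[KL] N. J. Korevaar, J. L. Lewis, Convex solutions of certain elliptic equations have constant rank Hessians, *Arch. Rational Mech. Anal.* 97 (1987), 19–32.

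[LU] O. A. Ladyzhenskaya, N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.

[S] S. Sakaguchi, Concavity properties of solutions to some degenerate quasilinear elliptic Dirichlet problems, *Ann. Scuola Norm. Sup. Pisa* 14 (1987), 403–421.

[To] P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, *J. Differential Equations* 51 (1984), 126–150.

[Tr] N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, *Comm. Pure Appl. Math.* 20 (1967), 721–747.
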